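# THE DIRICHLET PROCESS POSTERIOR UNDER BIVARIATE CENSORING: INCONSISTENCY AT EVERY REGULAR DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We study the large sample behavior of the Dirichlet process posterior for bivariate right-censored survival data. We show that it is inconsistent at every true distribution that satisfies mild regularity conditions. The bias has a lower bound that does not depend on the prior, so it persists when the prior is centered at the truth. For smooth models we also determine where the posterior concentrates, namely at the minimizer of an explicit convex functional.

**1. Introduction.** For a single right-censored lifetime, Bayesian analysis with the Dirichlet process [6] is well understood. Susarla and Van Ryzin [17] proved that the Bayes estimator is consistent and asymptotically normal. Ghosh, Ramamoorthi and Srikanth [10] proved posterior consistency, and Kim and Lee [12] obtained the Bernstein–von Mises theorem. Thus the inconsistency that Diaconis and Freedman [4] found in other nonparametric problems does not arise here.

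Pairs of lifetimes are much harder. The nonparametric maximum likelihood estimator can be inconsistent [18], and the product-limit estimator of Dabrowska [3] assigns negative mass to some sets. Consistent modifications of maximum likelihood use grouping or smoothing [5, 19]. A Bayes estimator is always a proper distribution, which makes the Dirichlet process a natural candidate.

Pruitt [15] showed that this estimator can fail. In his example the base measure is uniform on a square, the true distribution is uniform on two of its quarters, and the censoring distribution has three atoms. We know this work through Ghosh, Hjort, Messan and Ramamoorthi [9], who gave a short proof and remarked that the failure does not depend on the mismatch of supports. Their argument treats the unobserved pairs of lifetimes as distinct, so that each censored coordinate is imputed from the base measure. On that description, the error comes from a wrong prior guess and should vanish when the guess is right. To our knowledge, two questions have remained open. Is the posterior consistent at any regular distribution, for a well-chosen prior? And where does it concentrate in general?

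In this paper we answer the first question in the negative, and we answer the second for smooth models. Assume that the lifetime and censoring distributions are regular near the origin. Then there is a point at which the posterior overestimates the distribution function by a fixed amount. The same point and the same amount serve for every regular base measure, every precision parameter of order $o(n)$, and hyperpriors on the base measure. For example, let the two lifetimes and the two censoring times be independent and uniform on $(0,1)$, and center the prior at the truth. The limit of the posterior then gives probability at least $5/12$ to the event that the first lifetime is at most $1/3$.

The reason is that the posterior does not keep the unobserved lifetimes distinct. A singly censored observation confines its lifetimes to a vertical or a horizontal half-line. When two such half-lines cross, one atom can explain both observations. The proof of inconsistency has two steps: (i) the posterior pairs the half-lines into a matching of asymptotically maximum size, and (ii) every such matching puts too much mass near the origin or near an axis. For (i) we bound the numerator and denominator of the posterior separately, following Schwartz [16]. For (ii) we use a minimum vertex cover bounded by a staircase, a device familiar from up-right matching (see [13]). To locate the posterior, we count matchings by the method of types and bound the posterior in terms of a convex functional. Two of its terms have known antecedents: the rate function for Dirichlet posteriors [8], and the entropy that governs weighted random matchings [11, 14].

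Section 2 describes the model and the posterior. Section 3 contains the main results and examples. They are proved in Section 4 from six lemmas, which are established in the Appendix.

**2. Dirichlet processes as priors.** Let $T_i=(T_{i1},T_{i2})$, $i=1,\dots,n$, be i.i.d. with distribution $P$ on $(0,\tau)^2$, where $0<\tau\le\infty$. Let $C_i=(C_{i1},C_{i2})$ be i.i.d. with distribution $G$ on $(0,\infty]^2$, independent of the lifetimes. The data $D_n$ consist of

$$Y_{ij}=\min(T_{ij},C_{ij}),\qquad \Delta_{ij}=I(T_{ij}\le C_{ij}).$$

Observation $i$ confines $T_i$ to a set $A_i$, according to its type $\Delta_i$:

- type 11 (*uncensored*): $A_i=\{Y_i\}$;
- type 10 (*vertical*): $A_i=\{Y_{i1}\}\times(Y_{i2},\tau)$;
- type 01 (*horizontal*): $A_i=(Y_{i1},\tau)\times\{Y_{i2}\}$;
- type 00 (*doubly censored*): $A_i=(Y_{i1},\tau)\times(Y_{i2},\tau)$.

A vertical observation at $s$ and a horizontal observation at $t$ *cross* if $t_1<s_1$ and $s_2<t_2$. Their half-lines then meet at $(s_1,t_2)$. We write $F(z)$ for the $P$-mass of $\{t:t\le z\}$, and $S_P(z)$ for that of $\{t:t_1>z_1,\ t_2>z_2\}$.

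A priori, $P$ is a Dirichlet process $\mathrm{DP}(M\alpha)$, where $M>0$ and the probability measure $\alpha$ has a Lebesgue density $a$. To distinguish them from the true lifetimes, we write $X_1,\dots,X_n$ for the lifetimes as random variables in the Bayesian model. Their ties define a partition $\pi$ of $\{1,\dots,n\}$. It is classical [1, 2, 6] that $\pi$ has prior probability

$$p(\pi)=\frac{M^{|\pi|}}{(M)_n}\prod_{B\in\pi}(|B|-1)!,\qquad (M)_n=M(M+1)\cdots(M+n-1).$$

Given $\pi$, the values taken on the blocks are i.i.d. from $\alpha$. Given $X_1,\dots,X_n$, the law of $P$ is $\mathrm{DP}(M\alpha+\sum_i\delta_{X_i})$.

For a block $B$, let $A_B=\bigcap_{i\in B}A_i$ and $\ell(B)=\int_{A_B}a$. The integral is with respect to counting measure, length or area, according as $A_B$ is a point, a half-line or a quadrant. It is zero if $A_B$ is empty.

THEOREM 2.1. *Suppose that the uncensored first coordinates are distinct, and that so are the uncensored second coordinates.*

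(i) *The posterior distribution of $\pi$ is*

$$\Pi(\pi|D_n)=\frac{p(\pi)\prod_{B\in\pi}\ell(B)}{Z_n},\qquad Z_n=\sum_\pi p(\pi)\prod_{B\in\pi}\ell(B).\tag{1}$$

(ii) *Given $\pi$ and $D_n$, the block values are independent, with densities proportional to $a$ on the sets $A_B$. Given also these values, $P$ has law $\mathrm{DP}(M\alpha+\sum_i\delta_{X_i})$.*

PROOF. Condition on the censoring times. The data then reduce to the types and the uncensored coordinates. On the stated event, a block supplies at most one uncensored first coordinate and at most one uncensored second coordinate, and these are coordinates of its value. Integrate out the remaining coordinates. Given $\pi$, the data restricted to this event then have density $\prod_B\ell(B)$ with respect to counting measure for the types and Lebesgue measure for the uncensored coordinates. Bayes' formula gives (i) and (ii), and the result does not involve the unobserved censoring times. □

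If we ignore the doubly censored observations, every nonempty block is either a single observation or a vertical and a horizontal observation that cross. We call the latter a *pair*, and its two members *partners*.

**3. Main results.** Let $P_0$ be the true distribution and $F_0$ its distribution function. Let $\mu_\Delta$ be the true subprobability distribution of $Y_i$ on the event $\{\Delta_i=\Delta\}$. We assume the following.

(A1) $P_0$ has a density $f$, and both marginal densities are bounded by a constant $b^*$.

(A2) There are $r\in(0,\tau)$ and $b_*>0$ such that, on $(0,r]^2$, we have $b_*\le f\le b^*$ and $G$ is at least $b_*$ times Lebesgue measure. Also $\Pr(C_{1j}\le x)\le b^*x$ for $x\le r$ and $j=1,2$.

Condition (A1) implies that Theorem 2.1 applies with probability 1. Condition (A2) says that each lifetime can be censored early, separately from the other. Away from the axes $G$ is arbitrary. For the prior we need two conditions.

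(C1) The precision $M=M_n$ satisfies $M_n/n\to0$.

(C2) The density $a$ is continuous and positive on $(0,\tau)^2$, and the Kullback–Leibler divergence $\mathrm{KL}(P_0\|\alpha)$ is finite.

THEOREM 3.1. *Under* (A1) *and* (A2)*, there are $z\in(0,\tau]^2$ and $\gamma>0$, depending only on $P_0$ and $G$, with the following property. For every prior satisfying* (C1) *and* (C2)*, with probability* 1,

$$\Pi\big(F(z)\ge F_0(z)+\gamma\,\big|\,D_n\big)\to1.\tag{2}$$

*In particular $\liminf_n\mathrm E(F(z)|D_n)\ge F_0(z)+\gamma$, so both the posterior and the Bayes estimator are inconsistent.*

*The same holds if $\alpha$ has a hyperprior on the absolutely continuous distributions that gives positive mass to those satisfying* (C2).

REMARK. Condition (C1) is necessary for consistency even with complete data, unless $\alpha=P_0$. Condition (C2) allows $\alpha=P_0$ whenever $f$ is continuous and positive. The point $z$ either lies in $(0,r]^2$ or has one coordinate equal to $\tau$. In the second case $F_0(z)$ is a marginal probability, which the Kaplan–Meier estimator recovers consistently.

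REMARK. Condition (A2) excludes the discrete censoring in Pruitt's example. It also excludes a common censoring time $C_{i1}=C_{i2}$, under which half-lines never cross. We make no claim about these designs.

We next describe where the posterior concentrates, under the following smoothness condition.

(S) $\tau=1$, $M$ and $\alpha$ are fixed, and $P_0$, $G$ and $\alpha$ are distributions on $[0,1]^2$ with strictly positive Lipschitz densities.

Under (S), each $\mu_\Delta$ has a Lipschitz density $p_\Delta$ that is positive on $(0,1)^2$. For some constant $K$,

$$p_{10}(s)\le K(1-s_2),\qquad p_{01}(t)\le K(1-t_1).\tag{3}$$

For $\sigma\subset\{1,2\}$, let

$$E_\sigma=\{(z,(u_j)_{j\in\sigma}):z\in[0,1]^2,\ 0\le u_j<z_j\text{ for }j\in\sigma\}.$$

Let $E$ be the disjoint union of these four sets, each with its Lebesgue measure. A point of $E_\sigma$ describes a block with value $z$. If $\sigma=\varnothing$, the block is one uncensored observation. Otherwise it contains a vertical observation at $(z_1,u_2)$ if $2\in\sigma$, and a horizontal observation at $(u_1,z_2)$ if $1\in\sigma$.

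A *plan* is a function $w=(w_\varnothing,w_1,w_2,w_{12})\ge0$ on $E$ such that, almost everywhere, $w_\varnothing=p_{11}$ and

$$\int w_2\,dz_2+\iint w_{12}\,dz_2\,du_1=p_{10}(z_1,u_2),\qquad \int w_1\,dz_1+\iint w_{12}\,dz_1\,du_2=p_{01}(u_1,z_2).$$

The integral $\int_Ew$ represents the number of blocks per observation. The plan imputes lifetimes according to the measure $\nu_w$ with density

$$p_{11}(z)+\int w_1\,du_1+\int w_2\,du_2+2\iint w_{12}\,du_1\,du_2.$$

For a probability measure $Q$ on $[0,1]^2$ and a real number $L$, define

$$\Phi(\nu,Q)=\int\log\frac{d\nu}{dQ}\,d\nu-\int p_{00}\log S_Q,$$

$$\mathcal J_L(w,Q)=\int_Ew\Big(\log\frac{w}{a(z)}+L-1\Big)+\Phi(\nu_w,Q).\tag{4}$$

Here $\Phi=\infty$ unless $\nu\ll Q$. The functional $\mathcal J_L$ is jointly convex in $(w,Q)$.

THEOREM 3.2. *Under* (S)*, $\mathcal J_L$ attains its minimum, and all minimizers have the same second component $Q_L$. Let $L_n=\log(n/M)$. There is a constant $K$ such that, with probability* 1,

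$$\Pi\Big(\int p_{00}\,(S_P-S_{Q_{L_n}})^2>Kn^{-1/7}\log n\,\Big|\,D_n\Big)\to0.$$

The deterministic center $Q_{L_n}$ depends on $n$ only through the penalty $L_n$ on the number of blocks. The next theorem identifies its limit in two situations.

THEOREM 3.3. *Assume* (S)*. In each of the following cases, with probability* 1*, the posterior mass of every weak neighborhood of $Q_\infty$ tends to* 1.

(i) *The infimum of $\int_Ew$ over plans with $\int_Ew\log w<\infty$ is attained. Then $Q_\infty$ is the second component of the minimizer of $\mathcal J_0$ over the plans that attain it.*

(ii) *$P_0=G$. Then $Q_\infty$ is the minimizer of $\Phi(\nu_0,\cdot)$, where $\nu_0=\mu_{11}+\mu_{10}+\mu_{01}$. It does not depend on $\alpha$ or $M$, and $Q_\infty\ge\nu_0$.*

REMARK. In case (ii) the posterior acts as if every singly censored lifetime had ended at its censoring time. We do not know whether $Q_L$ converges for every model satisfying (S). Theorem 3.2 does not require this. We have not optimized its exponent $1/7$.

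EXAMPLE 1 (Exponential lifetimes). Let the lifetimes and censoring times be independent exponential variables with arbitrary rates. The censoring times may also be truncated at a fixed end of study. Then (A1) and (A2) hold. Theorem 3.1 applies to every base measure that is a product of exponential distributions, including the true one.

EXAMPLE 2 (Uniform lifetimes). Let $P_0$, $G$ and $\alpha$ be uniform on $[0,1]^2$. Then $\nu_0$ has density $3(1-z_1)(1-z_2)$, and Theorem 3.3(ii) gives

$$Q_\infty([0,x]\times[0,y])\ge3(x-x^2/2)(y-y^2/2).$$

Near the origin the lower bound is about three times the true value $xy$. For $x=1/3$ and $y=1$ it equals $5/12$.

**4. Proof of the main results.** We write $K$ for constants that do not depend on $n$, and $L_n=\log(n/M_n)$.

4.1. *Proof of Theorem* 3.1. Call a Borel set $U\subset(0,\tau)^2$ *upper-left* if $s\in U$, $t_1\le s_1$ and $t_2\ge s_2$ imply $t\in U$. Given such a set, let $W$ consist of the horizontal observations with $Y_i\in U$ and the vertical observations with $Y_i\notin U$. If the vertical member of a pair lies in $U$, so does the horizontal member. Hence every pair meets $W$.

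Call a member of $W$ *loose* if it has no partner or its partner is also in $W$. The size $|W|$ is the number of pairs, plus the number of pairs contained in $W$, plus the number of members of $W$ without a partner. Therefore

$$\#\{\text{loose}\}\le2\big(|W|-\#\{\text{pairs}\}\big).\tag{5}$$

We use three lemmas. The first gives a fractional matching and a set $W$ of nearly the same size. The second says that the posterior matches at least as well. The third shows that this forces a bias.

LEMMA 1. *Let $0<\varepsilon<1$. There are a compact interval $I\subset(0,\tau)$ with $\Pr(Y_1\notin I^2)\le\varepsilon/2$, a finite partition of $I^2$ into rectangles, numbers $\varphi(R,R')\ge0$ indexed by these rectangles, and an upper-left set $U$, such that:*

(a) *if $\varphi(R,R')>0$, every vertical observation in $R$ crosses every horizontal observation in $R'$;*

(b) *$\sum_{R'}\varphi(R,R')\le\mu_{10}(R)$ and $\sum_R\varphi(R,R')\le\mu_{01}(R')$;*

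(c) *$\mu_{10}(U^c)+\mu_{01}(U)\le m+\varepsilon$, where $m=\sum\varphi(R,R')$.*

LEMMA 2. *With $\varepsilon$ and $m$ as in Lemma* 1*, and for every prior allowed in Theorem* 3.1*, with probability* 1,

$$\Pi\big(\#\{\text{pairs}\}\ge n(m-3\varepsilon)\,\big|\,D_n\big)\to1.$$

LEMMA 3. *There is $\gamma_0\in(0,1)$, depending only on $r$, $b_*$ and $b^*$, with the following property. For every upper-left set $U$ there is $z\in(0,\tau]^2$ such that, with probability* 1,

$$\#\{i:X_i\le z\}+\#\{\text{loose}\}\ge n\big(F_0(z)+\gamma_0-o(1)\big),$$

*uniformly over all $\pi$ and $X_1,\dots,X_n$ compatible with the data.*

Take $\varepsilon=\gamma_0/20$. Choose $U$ by Lemma 1 and then $z$ by Lemma 3. These choices do not involve the prior. By Lemma 1(c) and the strong law, $|W|\le n(m+2\varepsilon)$ for all large $n$. By Lemma 2 and (5), with posterior probability tending to 1 there are at most $10\varepsilon n=\gamma_0n/2$ loose observations. On this event Lemma 3 gives

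$$\#\{i:X_i\le z\}\ge n\big(F_0(z)+\gamma_0/2-o(1)\big).$$

Given $\alpha$ and $X_1,\dots,X_n$, the variable $F(z)$ has mean at least $\#\{i:X_i\le z\}/(M_n+n)$ and variance at most $1/n$. Condition (C1) and Chebyshev's inequality now give (2) with $\gamma=\gamma_0/4$. □

4.2. *Proof of Theorem* 3.2. The first assertion is contained in the following lemma.

LEMMA 4. *The functional $\mathcal J_L$ is bounded below and has compact sublevel sets, for the weak $L_1$ topology on $w$ and the weak topology on $Q$. Its minimizers have a common second component $Q_L$, which gives no mass to the axes. For all $(w,Q)$,*

$$\mathcal J_L(w,Q)\ge\min\mathcal J_L+\frac12\int p_{00}(S_Q-S_{Q_L})^2.\tag{6}$$

Write $\mathcal J=\mathcal J_{L_n}$ and $\mathcal J^*=\min\mathcal J$. Put

$$N=\lceil n^{1/7}\rceil,\qquad\delta=1/N,\qquad\varepsilon_n=\delta\log n.$$

All constants in $O(\cdot)$ below depend only on $P_0$, $G$, $\alpha$ and $M$. Note that $N^4=O(n\delta)$.

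Divide $[0,1]^2$ into $N^2$ square *cells* $R$ of side $\delta$. Let $n_\Delta(R)$ count the observations of type $\Delta$ in $R$. By Hoeffding's inequality, a union bound and the Borel–Cantelli lemma, with probability 1 and for all large $n$,

$$\sum_{\Delta,R}\Big|\frac{n_\Delta(R)}n-\mu_\Delta(R)\Big|\le\delta,\qquad\max_{i,j}Y_{ij}\le1-n^{-3}.\tag{7}$$

We assume (7) from now on.

Divide the ambient space $[0,1]^{2+|\sigma|}$ of each $E_\sigma$ into *cubes* $e$ of side $\delta$. Keep the cubes for which the grid index of $u_j$ is at most that of $z_j$, for every $j\in\sigma$. Call a cube *strict* if all these inequalities are strict. Let $d_e=2+|\sigma|$ be its dimension and $|e|=\max(1,|\sigma|)$ its block size. Let $a_e$ be the value of $a$ at the center of its $z$-cell.

A *table* is a nonnegative vector $k=(k_e)$. For $\Delta\ne00$, its *margin* $k_\Delta(R)$ is the sum of $k_e$ over the cubes whose blocks have a member of type $\Delta$ in $R$. The table is *balanced* if its margins are within $\delta$ of $(\mu_\Delta(R))$ in the $\ell_1$ norm. Let $\nu_k(R)$ be the sum of $|e|k_e$ over the cubes with $z$-cell $R$.

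Let $R^+$ be the union of the cells whose two indices are both at least those of $R$. Define $R^{++}$ in the same way with strict inequalities. For a probability vector $\theta=(\theta_R)$, put

$$\Psi(\theta)=-\sum_R\mu_{00}(R)\log\theta(R^+),$$

$$\hat{\mathcal J}(k,\theta)=\sum_ek_e\Big(\log\frac{k_e}{a_e\delta^{d_e}}+L_n-1\Big)+\sum_R\nu_k(R)\log\frac{\nu_k(R)}{\theta_R}+\Psi(\theta).$$

Call $\theta$ *spread* if $\theta_R\ge\delta^3$ for every $R$. Any $\theta$ gives a spread vector $\theta'$ through $\theta'_R=(1-\delta)\theta_R+\delta^3$. Call a cell *inner* if it is in neither the last row nor the last column. Since $p_{00}$ is Lipschitz, translating the array $(\mu_{00}(R))$ by one cell changes it by $O(\delta)$ in $\ell_1$. Hence, for spread $\theta$,

$$-\sum_{R\text{ inner}}\mu_{00}(R)\log\theta(R^{++})=\Psi(\theta)+O(\varepsilon_n).\tag{8}$$

LEMMA 5. *Let $k$ be balanced. Let $q=(q_\Delta(R))$ be a nonnegative array within $O(\delta)$ of $(\mu_\Delta(R))$ in $\ell_1$. There is a table $k'$ on strict cubes, with $nk'$ integer valued, whose margins are at most $q$ and within $O(\delta)$ of $q$ in $\ell_1$. For every spread $\theta$, it satisfies $\hat{\mathcal J}(k',\theta)=\hat{\mathcal J}(k,\theta)+O(\varepsilon_n)$.*

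LEMMA 6. (i) *There are a balanced $k$ and a spread $\theta$ with $\hat{\mathcal J}(k,\theta)\le\mathcal J^*+O(\varepsilon_n)$.*

(ii) *For every balanced $k$ and spread $\theta$, there is $(w,Q)$ with $\mathcal J(w,Q)\le\hat{\mathcal J}(k,\theta)+O(\varepsilon_n)$ and $\sum_R|Q(R)-\theta_R|\le2\delta$.*

Let $\mathcal I$ be the set of observations that are not doubly censored. Apply Theorem 2.1 to $\mathcal I$, and then multiply by the likelihood of the other observations. For a measurable set $\mathcal A$ of distributions, this gives

$$Z_n\Pi(\mathcal A|D_n)=\sum_\pi\frac{M^{|\pi|}}{(M)_{|\mathcal I|}}\int\prod_{B\in\pi}a(z_B)\;\mathrm E\Big[I(P\in\mathcal A)\prod_{i\notin\mathcal I}S_P(Y_i)\Big].\tag{9}$$

Here $\pi$ ranges over the partitions of $\mathcal I$ into single observations and pairs, and each $z_B$ is integrated over $A_B$. The expectation is under $\mathrm{DP}(M\alpha+\sum_B|B|\delta_{z_B})$.

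Group the terms of (9) according to the numbers $nk_e$ of blocks in the cubes. The table $k$ has margins $n_\Delta(R)/n$, so it is balanced. Its contribution has three factors.

First, the number of ways to form the blocks and assign them to cubes is at most

$$\prod_{\Delta\ne00,\,R}n_\Delta(R)!\Big/\prod_e(nk_e)!.$$

Second, integrating $Ma(z_B)$ for a block in cube $e$ gives at most $Ma_e\delta^{d_e-2|e|}(1+O(\delta))$. Both bounds are equalities if $k$ is supported on strict cubes.

Third, under the expectation in (9), the vector $\theta=(P(R))$ has density

$$(M)_{|\mathcal I|}\prod_R\frac{\theta_R^{\,n\nu_k(R)}}{(M\alpha(R))_{n\nu_k(R)}}$$

with respect to its prior Dirichlet law.

For $0\le j\le n$, both $\log j!$ and $\log(M\alpha(R))_j$ equal $j\log j-j+O(\log n)$. Therefore the product of the three factors, divided by $(M)_{|\mathcal I|}$, is at most

$$\exp\big\{c_n-n[\hat{\mathcal J}(k,\theta)-\Psi(\theta)]+O(n\varepsilon_n)\big\},\tag{10}$$

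with equality for tables on strict cubes. Here

$$c_n=\sum_{\Delta\ne00,\,R}\log n_\Delta(R)!-|\mathcal I|\big(\log(n\delta^2)-1\big).$$

*The numerator.* If $Y_i\in R$, then $S_P(Y_i)\le\theta(R^+)$. Also $\theta\le\theta'/(1-\delta)$. By (7), the product of (10) and $\prod_{i\notin\mathcal I}S_P(Y_i)$ is thus at most

$$\exp\{c_n-n\hat{\mathcal J}(k,\theta')+O(n\varepsilon_n)\}.$$

Apply Lemma 6(ii) to $(k,\theta')$ to obtain $(w,Q)$. For $y\in R$ we have $P(R^{++})\le S_P(y)\le P(R^+)$, and likewise for $Q$. Integrating over $y$ gives

$$\int|S_P-S_Q|\le4\delta+\sum_R|P(R)-Q(R)|=O(\delta).$$

Put $d(P)=\int p_{00}(S_P-S_{Q_{L_n}})^2$. Then (6) yields

$$\hat{\mathcal J}(k,\theta')\ge\mathcal J^*+d(P)/2-O(\varepsilon_n).$$

There are at most $(n+1)^{O(N^4)}=e^{O(n\varepsilon_n)}$ tables. Hence, for every $x>0$,

$$Z_n\Pi(d(P)>x|D_n)\le\exp\{c_n-n\mathcal J^*-nx/2+O(n\varepsilon_n)\}.\tag{11}$$

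*The denominator.* Take $(k,\theta^*)$ from Lemma 6(i), and apply Lemma 5 with $q_\Delta(R)=n_\Delta(R)/n$. For $\Delta\ne00$, retain exactly $nk'_\Delta(R)$ observations of type $\Delta$ in each cell $R$. Retain also the doubly censored observations in inner cells. This discards $O(n\delta)$ observations and changes $c_n$ by $O(n\varepsilon_n)$.

In (1), keep only the partitions in which each discarded observation forms its own block. Each such observation contributes a factor of at least $M\ell(\{i\})/(M+n)$, which exceeds $n^{-K}$ by (7). So $Z_n\ge e^{-O(n\varepsilon_n)}Z_n'$, where $Z_n'$ is the normalizing constant of the retained sample.

In (9) for the retained sample, keep only the table $k'$ and the vectors $\theta\ge(1-\delta)\theta^*$. These vectors form a simplex of volume $\delta^{N^2-1}/(N^2-1)!$. For large $n$ we have $M\alpha(R)\le1$, so the prior Dirichlet density is at least $\Gamma(M)\prod_RM\alpha(R)$. The simplex therefore has prior probability at least $e^{-O(N^2\log n)}$.

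On this simplex, $S_P(Y_i)\ge(1-\delta)\theta^*(R^{++})$ for a retained doubly censored observation in $R$. Using (7), (8), equality in (10), and Lemma 5, we obtain

$$Z_n\ge\exp\{c_n-n\mathcal J^*-O(n\varepsilon_n)\}.\tag{12}$$

Divide (11) by (12), and take $x$ to be a sufficiently large multiple of $\varepsilon_n$. □

4.3. *Proof of Theorem* 3.3. Let $(w^L,Q_L)$ minimize $\mathcal J_L=\mathcal J_0+L\int_Ew$. In both cases, the proof of Lemma 4 shows that $Q_\infty$ exists, is unique and gives no mass to the axes. It suffices to show that $Q_L\to Q_\infty$ weakly as $L\to\infty$. Indeed, any sequence $P_n$ with $d(P_n)\to0$ then has survival functions converging in measure to $S_{Q_\infty}$. Such a sequence converges weakly to $Q_\infty$, so Theorem 3.2 gives the conclusion.

(i) Let $(w^\infty,Q_\infty)$ be the constrained minimizer. Then

$$\mathcal J_0(w^L,Q_L)+L\Big(\int_Ew^L-\int_Ew^\infty\Big)\le\mathcal J_0(w^\infty,Q_\infty).$$

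The term in parentheses is nonnegative, and it tends to zero because $\mathcal J_0$ is bounded below. By Lemma 4, the family $(w^L,Q_L)$ is relatively compact and every limit point is a constrained minimizer.

(ii) Since $P_0=G$, we have $p_{10}=p_{01}$. Let $v(w)=\int w_1=\int w_2$ be the unpaired mass of each type. Then $\int_Ew-v(w)$ is the same for all plans.

For $h>0$, pair a vertical observation at $s$ with a horizontal observation at $t$ according to the density

$$h^{-2}\min\{p_{10}(s),p_{10}(t)\}\,I(0<s_1-t_1<h,\ 0<t_2-s_2<h).$$

Spread the remaining mass uniformly along its half-lines. By (3) this is a bounded plan, and its unpaired mass tends to zero with $h$. Comparing $w^L$ with these plans shows that $v(w^L)\to0$.

The integrals $\int z_1w^L_{12}$ and $\int u_1w^L_{12}$ are the first-coordinate moments of the paired parts of $\mu_{10}$ and $\mu_{01}$. These two measures are equal, so $\int(z_1-u_1)w^L_{12}\le v(w^L)$. The same holds in the second coordinate. Thus the plan moves observations to their imputed values by a mean distance that tends to zero, and $\nu_{w^L}\to\nu_0$ weakly.

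Write $\nu_{w^L}=\nu_0H_L$, where $H_L$ is the Markov kernel from observed to imputed positions. We may choose $H_L$ so that it never decreases a coordinate. Applying $H_L$ does not increase relative entropy and does not decrease survival functions. Hence

$$\Phi(\nu_{w^L},Q_L)\le\Phi(\nu_0H_L,Q_\infty H_L)\le\Phi(\nu_0,Q_\infty).$$

By lower semicontinuity, every limit point of $Q_L$ minimizes $\Phi(\nu_0,\cdot)$, and so equals $Q_\infty$.

Finally, let $Q_\infty(A)>0$ and $Q^x=(1-x)Q_\infty+xQ_\infty(\cdot|A)$. The total masses of $\nu_0$ and $\mu_{00}$ add to 1, so

$$0\le\Phi(\nu_0,Q^x)-\Phi(\nu_0,Q_\infty)\le-\log(1-x)-\nu_0(A)\log\Big(1+\frac{x}{(1-x)Q_\infty(A)}\Big).$$

Dividing by $x$ and letting $x\downarrow0$ gives $\nu_0(A)\le Q_\infty(A)$. Since $\nu_0\ll Q_\infty$, this proves $Q_\infty\ge\nu_0$. □

## APPENDIX: PROOFS OF THE LEMMAS

PROOF OF LEMMA 1. Choose $I$ with $\Pr(Y_1\notin I^2)\le\varepsilon/2$. Partition it into consecutive intervals $I_1<\cdots<I_N$ such that $\Pr(T_{12}\in I_j)\le\varepsilon/4$ for all $j$, and $\Pr(C_{11}\in I_i)\le\varepsilon/4$ unless $I_i$ is a single point.

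Form a bipartite graph on two copies of the rectangles $(i,j)=I_i\times I_j$. Give the vertical copy the weights $\mu_{10}$ and the horizontal copy the weights $\mu_{01}$. Join vertical $(i,j)$ to horizontal $(i',j')$ if $i'<i$ and $j<j'$. By the max-flow min-cut theorem [7], there are edge weights $\varphi$ satisfying (a) and (b), and a vertex cover of weight $m=\sum\varphi$.

Let $\mathcal S$ be the set of vertical rectangles that have positive weight and are not in the cover. Let $U$ be the smallest upper-left set containing them. Then $U\cap I^2$ is a union of rectangles, and $\mu_{10}(I^2\setminus U)$ is at most the vertical weight of the cover.

Consider a horizontal rectangle $(i',j')\subset U$ that is not in the cover. It is joined to no member of $\mathcal S$, and its weight is at most $\Pr(C_{11}\in I_{i'})\Pr(T_{12}\in I_{j'})$. There are two possibilities.

- It is the lowest rectangle of $U$ in its column. There is at most one such rectangle in each column, so their total weight is at most $\varepsilon/4$.
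- Otherwise, some $(i,j)\in\mathcal S$ has $i\ge i'$ and $j<j'$. The absence of edges then forces $i'=\max\{i:(i,j)\in\mathcal S,\ j<j'\}$. So there is at most one such rectangle in each row. Also $I_{i'}$ is not a single point, because its column has positive $\mu_{10}$-mass. Their total weight is again at most $\varepsilon/4$.

Adding the mass outside $I^2$ proves (c). □

PROOF OF LEMMA 2. Let $\ell_0(i)=\int_{A_i}f$ and

$$\Lambda(\pi)=\prod_{B\in\pi}\ell(B)\Big/\prod_{i=1}^n\ell_0(i),\qquad\kappa=\Pr(\Delta_1\ne00)-m.$$

By (1), the posterior of $\pi$ is proportional to $p(\pi)\Lambda(\pi)$. By (C1), $L_n\to\infty$. We repeatedly use $j!\ge n^je^{-n}$, which holds for all $j\ge0$.

We first bound the contribution of partitions with many blocks. Given the censoring times, $\Lambda(\pi)$ is the ratio of a subprobability density to the true density of the data. Hence $\mathrm E\Lambda(\pi)\le1$.

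The number of permutations of $n$ elements with $j$ cycles is at most $\binom{n-1}{j-1}n!/j!$, the number of partitions into $j$ ordered lists. Since $(M)_n\ge M(n-1)!$,

$$\sum_{|\pi|=j}p(\pi)\le\frac{M^{j-1}2^nn}{j!}\le(2e)^ne^{-(j-1)L_n}.$$

Markov's inequality and the Borel–Cantelli lemma give, with probability 1 and for large $n$,

$$\sum_{|\pi|\ge n(\kappa+2\varepsilon)}p(\pi)\Lambda(\pi)\le\exp\{-(\kappa+2\varepsilon-o(1))nL_n\}.\tag{13}$$

Next we bound the full sum from below. Put $k(R,R')=\lfloor(1-\varepsilon/4)n\varphi(R,R')\rfloor$ and $k=\sum k(R,R')$. By Lemma 1(b) and the strong law, for large $n$ we can select disjoint groups of observations, with $k(R,R')$ vertical ones in $R$ and equally many horizontal ones in $R'$ for each $(R,R')$. By Lemma 1(a), these groups can be paired in

$$\prod k(R,R')!\ge n^ke^{-Kn}$$

ways. Put all doubly censored observations in $I^2$ into one further block, and let $d$ be its size minus one ($d=0$ if there are none). Leave all other observations single. For large $n$, each resulting partition has

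$$|\pi|=n-k-d\le n(\kappa+\varepsilon),\qquad p(\pi)\ge M^{|\pi|}n^{d-n}e^{-Kn}.$$

These partitions therefore have total prior probability at least $\exp\{-(\kappa+\varepsilon)nL_n-Kn\}$.

By (C2), $\ell(B)$ is bounded below on their blocks with more than one element. By (A1), $\ell_0(i)\le\max(1,b^*)$ for the members of these blocks. For the single observations, the data processing inequality gives

$$\mathrm E\log\frac{\ell_0(1)}{\ell(\{1\})}\le\mathrm{KL}(P_0\|\alpha).$$

The negative part of this logarithm has mean at most 1, so the positive part is integrable. By the strong law, $\Lambda(\pi)\ge e^{-Kn}$ for all these partitions. Consequently, with probability 1,

$$\exp\{(\kappa+3\varepsilon/2)nL_n\}\sum_\pi p(\pi)\Lambda(\pi)\to\infty.\tag{14}$$

Now (13) and (14) show that $\Pi(|\pi|<n(\kappa+2\varepsilon)|D_n)\to1$. The number of pairs is at least $\#\{i:\Delta_i\ne00\}-|\pi|$, and the lemma follows.

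If $\alpha$ has a hyperprior, replace $\Lambda(\pi)$ by its average over $\alpha$. Its expectation is still at most 1, so (13) remains true. Statement (14) remains true by Fubini's theorem and Fatou's lemma, applied to the set of $\alpha$ satisfying (C2). □

PROOF OF LEMMA 3. Let $b=(b_*r/2)^2$. For a Borel set $A\subset(0,r/2]^2$, condition (A2) gives

$$\mu_{10}(A)\ge\Pr\big((T_{11},C_{12})\in A,\ T_{12}\in(r/2,r],\ C_{11}\in(r/2,r]\big)\ge b\,\mathrm{Leb}(A).$$

The same bound holds for $\mu_{01}$. Put

$$\rho=\min\Big\{\frac r2,\frac b{4(b^*)^2}\Big\},\qquad\eta=\rho\min\Big\{\frac12,\frac b{8(b^*)^2}\Big\},\qquad\gamma_0=\frac{b\eta^2}2.$$

In each of three cases we count distinct observations for which $X_i\le z$. Apart from the number of loose observations, every count depends only on the data, so the strong law applies uniformly.

*Case* 1: $(\rho,\eta)\in U$. Take $z=(\tau,2\eta)$. We have $X_i\le z$ whenever $\Delta_{i2}=1$ and $Y_{i2}\le2\eta$. This event has probability

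$$F_0(z)-\Pr(C_{12}<T_{12}\le2\eta)\ge F_0(z)-4(b^*)^2\eta^2.$$

The rectangle $(0,\rho]\times[\eta,2\eta]$ lies in $U$, and its $\mu_{01}$-mass is at least $b\rho\eta$. Each horizontal observation in it that is not loose has a vertical partner. This partner has $X_i\le z$ and $\Delta_{i2}=0$, so it has not yet been counted. The total exceeds $F_0(z)$ by at least

$$b\rho\eta-4(b^*)^2\eta^2\ge b\rho\eta/2\ge\gamma_0.$$

*Case* 2: $(\eta,\rho)\notin U$. The rectangle $[\eta,2\eta]\times(0,\rho]$ is disjoint from $U$. Take $z=(2\eta,\tau)$ and repeat Case 1 with the two coordinates exchanged.

*Case* 3: $(\eta,\rho)\in U$ and $(\rho,\eta)\notin U$. The segment from $(\eta,\rho)$ to $(\rho,\eta)$ meets $U$ in an initial subsegment. Let $z$ be its endpoint. Then

$$\{t:t_1<z_1,\ t_2>z_2\}\subset U,\qquad\{t:t_1>z_1,\ t_2<z_2\}\cap U=\varnothing.\tag{15}$$

Let $A=(0,z_1)\times(0,z_2)$. Take a horizontal observation at $t\in A\cap U$ that is not loose. Its partner lies at some $s\in U$ with $s_2<t_2<z_2$. By (15), $s_1\le z_1$, so their common value $(s_1,t_2)$ is at most $z$.

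Similarly, a vertical observation at $s\in A\setminus U$ that is not loose has a partner at some $t\notin U$ with $t_1<z_1$. By (15), $t_2\le z_2$, and again the common value is at most $z$.

Counting these observations and the uncensored ones gives the proportion

$$\mu_{11}(A)+\mu_{01}(A\cap U)+\mu_{10}(A\setminus U)\ge F_0(z)-\Pr(T_1\le z,\ \Delta_1\ne11)+bz_1z_2.$$

By (A2) and the independence of $T_1$ and $C_1$,

$$\Pr(T_1\le z,\ \Delta_1\ne11)\le(b^*)^2z_1z_2(z_1+z_2)\le bz_1z_2/2.$$

The excess over $F_0(z)$ is therefore at least $bz_1z_2/2\ge\gamma_0$. □

PROOF OF LEMMA 4. Consider the plan with no pairs that spreads each observation uniformly along its half-line. It is bounded by (3), so $\mathcal J_L$ is finite at this plan when $Q$ is Lebesgue measure. Both terms of (4) are bounded below.

On a sublevel set $\int w\log w$ is bounded, so the plans are uniformly integrable and hence weakly relatively compact in $L_1$. The constraints defining a plan are weakly closed, and the probability measures on $[0,1]^2$ form a compact set. The two entropy terms are lower semicontinuous. So is $-\int p_{00}\log S_Q$, by Fatou's lemma, because weak convergence implies convergence of survival functions almost everywhere. Thus the sublevel sets are compact and the minimum is attained.

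The entropy terms are convex, and $-\log x-x^2/2$ is convex on $(0,1]$. Applying this along the segment from a minimizer to $(w,Q)$ gives (6). In particular, all minimizers have the same survival function. Moving mass from the axes to $(1,1)$ strictly decreases $\Phi$, so a minimizer has no mass on the axes. It is therefore determined by its survival function. □

PROOF OF LEMMA 5. Lower the grid index of every $u$-coordinate of every cube by one, and delete the cubes that leave the grid. The deleted cubes have a member in the first row or column, so their total mass is $O(\delta)$. The remaining cubes become strict. The shift is injective, and it preserves $d_e$, $|e|$ and the $z$-cell. Hence it affects $\hat{\mathcal J}$ only through the deletions.

Apart from the deletions, the vertical and horizontal margins are translated by one cell. Since the densities $p_\Delta$ are Lipschitz, the margins remain within $O(\delta)$ of $(\mu_\Delta(R))$, and hence of $q$.

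Now go through the margins one at a time. Whenever a margin exceeds its value in $q$, reduce the entries contributing to it until equality holds. This removes total mass $O(\delta)$. Finally, round every entry down to a multiple of $1/n$, which removes $O(N^4/n)=O(\delta)$ more. Call the result $k'$.

It remains to check that removing mass $O(\delta)$ changes $\hat{\mathcal J}$ by $O(\varepsilon_n)$. For spread $\theta$, all coefficients of the linear terms are $O(\log n)$. For the nonlinear terms, let $x$ and $x'$ be bounded nonnegative vectors with $O(N^4)$ entries and $\ell_1$ distance $O(\delta)$. The modulus of continuity of $x\log x$ is of order $h\log(1/h)$, so concavity gives

$$\Big|\sum x_i\log x_i-\sum x_i'\log x_i'\Big|=O(\delta\log N).$$

Apply this to the table and to $\nu_k$. □

PROOF OF LEMMA 6. (i) Let $(w,Q)$ minimize $\mathcal J$. Put $k_e=\int_ew$ and $\theta_R=(1-\delta)Q(R)+\delta^3$. The margins of $k$ are exactly $\mu_\Delta(R)$, and $\theta$ is spread. Jensen's inequality gives

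$$\int_ew\log w\ge k_e\log\frac{k_e}{\delta^{d_e}},\qquad\int\log\frac{d\nu_w}{dQ}\,d\nu_w\ge\sum_R\nu_k(R)\log\frac{\nu_k(R)}{Q(R)}.$$

Moreover $S_Q\le Q(R^+)$ on $R$, $Q(R)\le\theta_R/(1-\delta)$, and $\log a(z)=\log a_e+O(\delta)$ on $e$. Together these give $\hat{\mathcal J}(k,\theta)\le\mathcal J^*+O(\delta)$.

(ii) Apply Lemma 5 with $q_\Delta(R)=\delta^2\inf_Rp_\Delta$. Let $w'$ equal $k'_e/\delta^{d_e}$ on each strict cube and zero elsewhere. Then $w'=O(\delta^{-2})$. The densities of its members fall short of $p_\Delta$ by functions $r_\Delta$ with $0\le r_\Delta\le p_\Delta$ and $\int r_\Delta=O(\delta)$.

Add $r_{11}(z)$ to $w'_\varnothing$, add $r_{10}(z_1,u_2)/(1-u_2)$ to $w'_2$, and add $r_{01}(u_1,z_2)/(1-u_1)$ to $w'_1$. The result is a plan $w$. By (3) the added functions are bounded, and their total integral is $O(\delta)$. The derivative of $x(\log(x/a)+L_n-1)$ is at most $K\log n$ for $x=O(\delta^{-2})$. Hence the first term of $\mathcal J$ is at most the first term of $\hat{\mathcal J}(k',\theta)$ plus $O(\varepsilon_n)$.

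Let $\tilde Q$ give mass $\theta_R$ to each cell $R$, distributed there in proportion to $\nu_w$. Put $Q=(1-\delta)\tilde Q+\delta\,\mathrm{Leb}$. Then $\sum_R|Q(R)-\theta_R|\le2\delta$, and

$$\int\log\frac{d\nu_w}{dQ}\,d\nu_w\le\sum_R\nu_w(R)\log\frac{\nu_w(R)}{\theta_R}+O(\delta)=\sum_R\nu_{k'}(R)\log\frac{\nu_{k'}(R)}{\theta_R}+O(\varepsilon_n).$$

The last step uses the continuity estimate in the proof of Lemma 5.

On an inner cell $R$, we have $S_Q\ge(1-\delta)\theta(R^{++})$. On the other cells, $S_Q(y)\ge\delta(1-y_1)(1-y_2)$, so they contribute $O(\varepsilon_n)$ to $-\int p_{00}\log S_Q$. By (8), this integral is at most $\Psi(\theta)+O(\varepsilon_n)$. Adding the three bounds and using Lemma 5 completes the proof. □

## REFERENCES

[1] ANTONIAK, C. E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. *Ann. Statist.* **2** 1152–1174.

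[2] BLACKWELL, D. and MACQUEEN, J. B. (1973). Ferguson distributions via Pólya urn schemes. *Ann. Statist.* **1** 353–355.

[3] DABROWSKA, D. M. (1988). Kaplan–Meier estimate on the plane. *Ann. Statist.* **16** 1475–1489.

[4] DIACONIS, P. and FREEDMAN, D. (1986). On the consistency of Bayes estimates. *Ann. Statist.* **14** 1–26.

[5] ERTEFAIE, A., LI, Y. and VAN DER LAAN, M. J. (2026). Nonparametric estimation of the bivariate survival function under right censoring. arXiv:2612.23427.

[6] FERGUSON, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1** 209–230.

[7] FORD, L. R. and FULKERSON, D. R. (1956). Maximal flow through a network. *Canad. J. Math.* **8** 399–404.

[8] GANESH, A. J. and O'CONNELL, N. (2000). A large-deviation principle for Dirichlet posteriors. *Bernoulli* **6** 1021–1034.

[9] GHOSH, J. K., HJORT, N. L., MESSAN, C. and RAMAMOORTHI, R. V. (2006). Bayesian bivariate survival estimation. *J. Statist. Plann. Inference* **136** 2297–2308. arXiv:2604.11819.

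[10] GHOSH, J. K., RAMAMOORTHI, R. V. and SRIKANTH, K. R. (1999). Bayesian analysis of censored data. *Statist. Probab. Lett.* **41** 255–265.

[11] HARCHAOUI, Z., LIU, L. and PAL, S. (2020). Asymptotics of discrete Schrödinger bridges via chaos decomposition. arXiv:2011.08963.

[12] KIM, Y. and LEE, J. (2004). A Bernstein–von Mises theorem in the nonparametric right-censoring model. *Ann. Statist.* **32** 1492–1512.

[13] LEIGHTON, T. and SHOR, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* **9** 161–187.

[14] PAL, S. and WONG, T.-K. L. (2018). Multiplicative Schrödinger problem and the Dirichlet transport. arXiv:1807.05649.

[15] PRUITT, R. C. (1988). An inconsistent Bayes estimate in bivariate survival curve analysis. Preprint 529, Univ. Minnesota.

[16] SCHWARTZ, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* **4** 10–26.

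[17] SUSARLA, V. and VAN RYZIN, J. (1978). Large sample theory for a Bayesian nonparametric survival curve estimator based on censored samples. *Ann. Statist.* **6** 755–768.

[18] TSAI, W.-Y., LEURGANS, S. and CROWLEY, J. (1986). Nonparametric estimation of a bivariate survival function in the presence of censoring. *Ann. Statist.* **14** 1351–1365.

[19] VAN DER LAAN, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. *Ann. Statist.* **24** 596–627.
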